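# The Optimal Column Sparsity of Randomized Sparse Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many non-zero entries per column a measurement matrix needs for randomized $(1+\varepsilon)$-approximate recovery of $k$-sparse signals in the $\ell_2$ norm. For signals of length $n$ and any number of measurements $m\ge C(k/\varepsilon)\log(n/k)$, the answer is of order
$$1+\frac{\log(n/k)}{\log\big(m/(k\log(n/k))\big)}.$$
The converse holds for arbitrary real matrices and arbitrary decoders. At the optimal number of measurements, the construction improves the known bound $O(\log(n/k))$ by a factor of order $\log(2/\varepsilon)$. We also find the sharp constant in the trade-off when the column sparsity $s$ satisfies $1\ll s\ll\log(n/k)$. For fixed $s\ge2$ and $k/\varepsilon=n^{o(1)}$, the optimal number of measurements is $n^{2/(3s-1)+o(1)}$.

## I. Introduction

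For $x\in\mathbb R^n$, let $V_k(x)$ be the squared Euclidean distance from $x$ to the set of vectors with at most $k$ non-zero entries. In randomized sparse recovery, a random $m\times n$ matrix $A$ is drawn and $Ax$ is observed. The decoder must then, with constant probability, find $\hat x$ such that
$$\|\hat x-x\|^2\le(1+\varepsilon)V_k(x).\tag{1}$$

The number of measurements needed for (1) is well understood. Count-Sketch [1] uses $O((k/\varepsilon)\log n)$ of them. Gilbert, Li, Porat and Strauss [2] reduced this to $O((k/\varepsilon)\log(n/k))$, and Price and Woodruff [3] proved a matching lower bound for a wide range of $\varepsilon$.

A second cost is the *column sparsity* $s$, the largest number of non-zero entries in a column of $A$. It governs the storage of $A$, the cost of forming $Ax$ directly, and the cost of updating $Ax$ when one coordinate changes [4]. Nakos and Song [5] achieved $s=O(\log(n/k))$ with the optimal number of measurements.

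Existing lower bounds on sparsity concern other questions. Chandar [6] and Nelson and Nguyễn [7] showed that matrices with the restricted isometry property must have dense columns, but (1) does not require that property. Wang, Wainwright and Ramchandran [8] studied support recovery for a particular sparsified Gaussian ensemble. Larsen, Nelson and Nguyễn [9] bounded the update time of streaming algorithms with finite memory words and small failure probability. To our knowledge, it has remained open whether logarithmic column sparsity is necessary for (1) over general real matrices, and how $s$ trades off against $m$ and $\varepsilon$.

We settle this trade-off up to absolute constants. Logarithmic sparsity is necessary at the optimal number of measurements when $\varepsilon$ is constant, but not when $\varepsilon$ is small.

Section II states the results. Sections III and IV prove achievability and the converse. Section V treats constant column sparsity.

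## II. Main Results

Throughout, $n\ge2k$, $0<\varepsilon\le1$, logarithms are natural, and
$$\Lambda=\log(n/k).$$
We write $\log^+u=\max(\log u,0)$. The letters $C,c$ denote positive absolute constants that may change between occurrences.

A *$(k,\varepsilon)$-scheme* consists of a random real matrix $A$ and a decoder, possibly randomized, that sees $(A,Ax)$. For each fixed $x$, it must satisfy (1) with probability at least $2/3$. The estimate $\hat x$ need not be $k$-sparse.

Let $s^*(m)$ be the least column sparsity of such a scheme with at most $m$ rows. Let $m^*(s)$ be the least number of rows of such a scheme with column sparsity at most $s$.

**Theorem 2.1 (Achievability).** For every $\Phi\ge2$, there is a $(k,1/\Phi)$-scheme with
$$m\le C\Phi k\Lambda,\qquad s\le C\Big(1+\frac{\Lambda}{\log\Phi}\Big).$$
It succeeds with probability at least $0.85$, and its decoder runs in polynomial time.

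*Proof:* See Section III-C.

**Theorem 2.2 (Converse).** Every $(k,1)$-scheme with $m$ rows and column sparsity at most $s$ satisfies, for all $0<\eta\le1/2$,
$$(1-\eta)\Lambda\le\frac32\,s\log^+\frac{m}{ks}+\frac{Cs}{\eta}.\tag{2}$$

*Proof:* See Section IV-B.

**Corollary 2.3 (The Trade-Off).** If $m\ge Ck\Lambda/\varepsilon$, then
$$s^*(m)=\Theta\Big(1+\frac{\Lambda}{\log(m/(k\Lambda))}\Big),$$
with absolute implied constants.

*Proof:* For the upper bound, apply Theorem 2.1 with $\Phi=cm/(k\Lambda)\ge2/\varepsilon$.

For the lower bound, put $u=\Lambda/s$ and take $\eta=1/2$ in (2). This gives
$$u\le3\log^+\frac m{k\Lambda}+3\log^+u+C.$$
Hence $u\le C\log(2+m/(k\Lambda))$. Also $s\ge1$. ∎

**Corollary 2.4 (Total Number of Non-Zero Entries).** Suppose the matrix of a $(k,1)$-scheme has at most $\bar sn$ non-zero entries in expectation. Then (2) holds with $s=\lceil200\bar s\rceil$. In particular, if $m=O(k\Lambda)$ and $n/k\to\infty$, the expected number of non-zero entries is $\Omega(n\Lambda)$.

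*Proof:* See Section IV-C.

**Theorem 2.5 (Sharp Constant).** Fix $\varepsilon$. Along any sequence of $(n,k,s)$ with $s\to\infty$ and $s/\Lambda\to0$,
$$\log\frac{m^*(s)}{ks}=\Big(\frac23+o(1)\Big)\frac{\Lambda}{s}.$$

*Proof:* The lower bound follows from (2) by taking the limit and then letting $\eta\to0$. The upper bound is proved in Section III-E.

### A. Discussion of the Results

At $m=Ck\Lambda/\varepsilon$, Corollary 2.3 gives $s^*=\Theta(1+\Lambda/\log(2/\varepsilon))$. The column sparsity of [5] is therefore optimal for constant $\varepsilon$ and suboptimal as $\varepsilon\to0$. For $\varepsilon\le(k/n)^\gamma$, a number of entries per column depending only on $\gamma$ suffices. Unlike those of [2] and [5], our decoder does not run in sublinear time.

The improvement rests on a dichotomy. If the tail of $x$ is flat, the noise in a hash bucket is nearly Gaussian, and each non-zero entry is very reliable. If the tail has many moderately large coordinates, some of them can be recovered from a subsample. This pays for the leading coordinates that they obscure.

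The factor $3/2$ in (2) has two parts. The position of a non-zero entry conveys $\log(m/ks)$ nats, and its amplitude conveys half as much again. Theorem 2.5 shows that both parts can be used in full.

## III. Achievability Proofs

### A. Notation and a Selection Lemma

For a set $I$ of indices, $u_I$ agrees with $u$ on $I$ and vanishes elsewhere. We write $V=V_k(x)$ and let $H$ index the $k$ largest $|x_i|$, so that $V=\|x_{H^c}\|^2$. Ties are broken by a fixed rule.

A *block* with $B$ buckets is a $B\times n$ matrix whose $i$th column has the single entry $g_i$ in row $h(i)$. The $h(i)$ are uniform, the weights $g_i$ have a common symmetric law, and all are independent. Different blocks are independent.

When a block measures $u$, the bucket of $i$ holds $g_iu_i+w_i$, where
$$w_i=\sum_{j\ne i,\ h(j)=h(i)}g_ju_j$$
is independent of $g_i$. For any set $G$ and $\tau>0$, the union bound and Chebyshev's inequality give
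$$\mathbb P(|w_i|>\tau)\le\frac{|G|}B+\frac{\mathbb Eg_1^2\,\|u_{G^c}\|^2}{B\tau^2}.\tag{3}$$

A *sign block* has weights $\pm1$. It yields the estimate $u_i+g_iw_i$ of $u_i$, with mean squared error at most $\|u\|^2/B$.

Our matrices are stacks of blocks. Once the decoder has computed some $z$, linearity gives it the measurements of $x-z$ under all remaining blocks.

The following is a form of the selection argument in [3].

**Lemma 3.1.** Let $u,\hat u\in\mathbb R^I$, and suppose that $\mathcal B=\{i:|\hat u_i-u_i|>\tau\}$ has at most $K$ elements. Let $T$ index the $6K$ largest $|\hat u_i|$, with $T=I$ if $|I|\le6K$. Then every $D\subset I$ with $|D|\le K$ satisfies
$$\|u_{T\setminus\mathcal B}\|^2\ge\|u_{D\setminus\mathcal B}\|^2-6K\tau^2.$$

*Proof:* Assume $T\ne I$, and let $b=\min_{i\in T}|\hat u_i|$. On $D\setminus(T\cup\mathcal B)$ we have $|u_i|\le b+\tau$. The set $T\setminus(D\cup\mathcal B)$ has at least $4K$ elements, each with $|u_i|\ge(b-\tau)_+$. Finally, $4(b-\tau)_+^2-(b+\tau)^2\ge-6\tau^2$ for all $b\ge0$. ∎

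### B. A Constant-Factor Estimate

In this subsection and the next, assume $\Phi_0\le\Phi<n/k$, where $\Phi_0$ is a large absolute constant. Put
$$\ell=\log\Phi,\qquad B=\lceil\Phi\ell k\rceil,$$
and let $R$ be the least odd integer that is at least $64\Lambda/\ell$. Then $R=O(\Lambda/\ell)$ and $RB=O(\Phi k\Lambda)$.

If $R$ independent trials each fail with probability at most $\pi$, a majority fail with probability at most $(4\pi)^{R/2}$. We will use
$$(4\pi)^{R/2}\le\Phi^{-R/32}\le\frac{k}{100n}\qquad\text{whenever }\pi\le\Phi^{-1/8}.\tag{4}$$

The next lemma follows the plan of [5]: locate the large coordinates using continuous weights, and then answer a set query by peeling, as in Price [10].

**Lemma 3.2.** With $RB+600k$ rows and $R+2$ entries per column, one can compute a $3k$-sparse $z$ such that $\|x-z\|^2\le CV$ with probability at least $0.96$.

*Proof:* **Location.** Use $R$ blocks with $B$ buckets and weights uniform on $[-1,1]$. Let $M_i$ be the median absolute value of the buckets containing $i$. Let $T$ index the $3k$ largest $M_i$.

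Put $\theta^2=V/k$ and $G=H\cup\{i:|x_i|>\theta\}$, so that $|G|\le2k$. For $i\notin G$, a bucket containing $i$ exceeds $2\theta$ in absolute value only if $|w_i|>\theta$. By (3), this has probability at most $3/\Phi$. The same bound holds when $V=0$, since then only a collision with $G$ can make $w_i$ non-zero.

By (4) and Markov's inequality, with probability at least $0.99$ at most $k$ indices outside $G$ have $M_i>2\theta$. In that case $T$ contains every index with $M_i>2\theta$.

Now let $i\in H$ with $x_i\ne0$. Conditioning on $w_i$ gives
$$\mathbb P(|g_ix_i+w_i|\le2\theta)\le2\theta/|x_i|.$$
Since $R\ge4$,
$$\mathbb P(M_i\le2\theta)\le\min\{1,(8\theta/|x_i|)^{R/2}\}\le64\theta^2/x_i^2.$$
The expected energy of the indices in $H$ with $M_i\le2\theta$ is thus at most $64V$. Therefore $\|x_{T^c}\|^2\le6401V$ with probability at least $0.98$.

**Estimation.** Add a left and a right group of $B'=300k$ buckets. Each coordinate enters one uniformly chosen bucket in each group, with the same random sign in both.

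The indices in $T$ form the edges of a bipartite multigraph on these buckets. Since $|T|/B'=1/100$, the expected number of cycles is at most $\sum_{j\ge1}100^{-2j}<0.01$.

Suppose the graph is a forest. For $i\in T$, delete edge $i$ and let $U_i$ be the component of its left endpoint. Add the left buckets in $U_i$, subtract the right buckets in $U_i$, and multiply by the sign of $i$. Call the result $z_i$, and set $z=0$ outside $T$.

All other edges of $T$ cancel in this sum. So, conditionally on the graph,
$$\mathbb E(z_i-x_i)^2\le|U_i|\,\|x_{T^c}\|^2/B'.$$
Counting paths gives $\mathbb E|U_i|\le\sum_{j\ge0}100^{-j}\le2$. The expected total squared error on $T$, restricted to the event that the graph is a forest, is at most $0.02\|x_{T^c}\|^2$.

By Markov's inequality, with probability at least $0.98$ the graph is a forest and $\|x-z\|^2\le3\|x_{T^c}\|^2$. ∎

### C. Proof of Theorem 2.1

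It suffices to achieve error $(1+C/\Phi)V$ for $\Phi\ge\Phi_0$, since we may then multiply $\Phi$ by a constant. If $\Phi\ge n/k$, the identity matrix meets the stated bounds. We therefore keep the assumptions of Section III-B.

Condition on the success of Lemma 3.2, and put
$$r=x-z,\qquad W=\|r\|^2\le CV,\qquad D=H\cup\operatorname{supp}z.$$
Then $|D|\le4k$ and $\|r_{D^c}\|^2\le V$. We may assume $W>0$. We will construct $\hat r$ with
$$\|r-\hat r\|^2\le\|r_{D^c}\|^2+CW/\Phi,\tag{5}$$
and output $z+\hat r$.

Let $G$ index the $\lceil\Phi^{1/2}k\rceil$ largest $|r_i|$, and let $a=\min_{i\in G}|r_i|$. The decoder does not need to know $G$, $a$ or $W$.

**1) Selection from all coordinates.** Measure $r$ with $R$ sign blocks of $B$ buckets, and take median estimates.

In one block, coordinate $i$ collides with another member of $G$ with probability at most $|G|/B$. The coordinates outside $G$ contribute independent centered terms, bounded by $a$, with total variance at most $W/B$. By Bernstein's inequality, their sum exceeds
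$$\tau_1=\sqrt{2W/(\Phi k)}+a\ell$$
in absolute value with probability at most $2e^{-\ell}$.

Each block therefore errs by more than $\tau_1$ with probability at most $\Phi^{-1/8}$. Let $\mathcal B_1$ be the set of indices whose median errs by more than $\tau_1$. By (4) and Markov's inequality, with probability at least $0.98$,
$$|\mathcal B_1|\le k,\qquad\|r_{\mathcal B_1}\|^2\le kW/n\le W/\Phi.$$

Let $T_1$ index the $24k$ medians of largest absolute value. Lemma 3.1 with $K=4k$ gives
$$\|r_{T_1}\|^2\ge\|r_D\|^2-97W/\Phi-48\ell^2ka^2.\tag{6}$$

**2) Selection from a subsample.** We now recover the last term of (6). Using subsampled coordinates to offset missed ones is an idea from the $\ell_1$ algorithm of [3].

Let $S$ contain each index independently with probability $\rho=\Phi^{-1/4}$, and put $k_1=\lceil48\ell^2k\rceil$. For large $\Phi_0$,
$$\mathbb E|S\cap G|\ge\Phi^{1/4}k\ge\max\{400,\ 2(k_1+24k)\}.$$
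By the inequalities of Chebyshev and Markov, with probability at least $0.98$,
$$|S\cap G|\ge k_1+24k,\qquad\|r_S\|^2\le100\rho W.$$

Condition on such an $S$. Measure $r_S$ with $R$ further sign blocks of $B$ buckets, and put
$$\tau_2^2=100\rho W\Phi^{1/8}/B.$$
Each block errs by more than $\tau_2$ with probability at most $\Phi^{-1/8}$. As before, with probability at least $0.98$, the indices in $S$ whose medians err by more than $\tau_2$ number at most $k$ and carry energy at most $W/\Phi$.

Select $T_2\subset S\setminus T_1$ as in Lemma 3.1, with $K=k_1$. The set $S\setminus T_1$ contains at least $k_1$ members of $G$. Moreover,
$$6k_1\tau_2^2\le C\ell\,\Phi^{-9/8}W\le CW/\Phi.$$
Hence
$$\|r_{T_2}\|^2\ge k_1a^2-CW/\Phi.\tag{7}$$
Adding (6) and (7) eliminates $a$:
$$\|r_{T_1\cup T_2}\|^2\ge\|r_D\|^2-CW/\Phi.\tag{8}$$

**3) Estimation.** Define $\hat r$ on $T_1$ from one fresh sign block measuring $r$. Define it on $T_2$ from one fresh sign block measuring $r_S$. Both have $B$ buckets. Set $\hat r=0$ elsewhere.

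The expected squared error on $T_1\cup T_2$ is at most
$$\frac{24kW}B+\frac{600k_1\rho W}B\le\frac{CW}\Phi.$$
Markov's inequality and (8) now give (5), except with probability $0.01$.

The failure probabilities sum to at most $0.11$. The matrix has $O(RB)$ rows and at most $3R+4$ entries per column. Every decoding step takes polynomial time. ∎

### D. A Consistency Test

The preceding scheme uses only the positions of the non-zero entries to identify coordinates. To reach the sharp constant, we also test whether the amplitudes of a coordinate's buckets agree with its weights. Agreement between measurements has been used in this way for noiseless recovery, for example in Sudocodes [11].

**Lemma 3.3.** Let $0<\beta\le1$, $K=k/\beta$ and $0<\kappa\le1/4$. Let $R,B$ be any positive integers, and let $0\le t<R/2$ be an integer. From $R$ blocks with $B$ buckets, one can compute $z$ with the following property. There is a random set $\mathcal B$ such that
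$$\mathbb E|\mathcal B|\le2^R\Big[CK\Big(\frac{CK}{B\kappa^2}\Big)^{t+1}+n\Big(\frac{CK}B\Big)^{R-t}(5\kappa)^{R-t-1}\Big],\tag{9}$$
and, whenever $|\mathcal B|\le k$,
$$\|(x-z)_{\mathcal B^c}\|^2\le(1+12\beta)V.\tag{10}$$

*Proof:* Take weights uniform on $[-2,-1]\cup[1,2]$. For a fixed index $i$, divide its bucket in block $b$ by its weight, obtaining $u_b=x_i+w_b/g_b$.

*Accept* $i$ if there is a set $\mathcal R$ of $R-t$ blocks, with least element $b_0$, such that
$$|u_b-u_{b_0}|\le\kappa|u_{b_0}|\quad\text{for all }b\in\mathcal R.$$
Let $\tilde x_i$ be a median of $u_1,\dots,u_R$ if $i$ is accepted, and zero otherwise. Let $z$ retain the $6k$ entries of $\tilde x$ of largest absolute value.

Put $\theta^2=V/K$ and $\mathcal B=\{i:|\tilde x_i-x_i|>\theta\}$. Lemma 3.1 with $D=H$ bounds the energy of the omitted coordinates outside $\mathcal B$ by $V+6k\theta^2$. The retained coordinates outside $\mathcal B$ add at most $6k\theta^2$. This proves (10).

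For (9), we use only $\theta>0$ and $V\le K\theta^2$. The case $V=0$ then follows by letting $\theta\downarrow0$. Let
$$G=H\cup\{i:|x_i|>\theta/20\},\qquad\text{so that }|G|\le401K.$$

*Case 1: $i\in G$.* Call a block bad if $|w_b|>\kappa\theta/4$. By (3), this has probability at most $CK/(B\kappa^2)$.

Suppose at most $t$ blocks are bad. Then the median is within $\kappa\theta/4$ of $x_i$. If $|x_i|\ge\theta$, any $R-t$ good blocks cause acceptance. If $|x_i|<\theta$, rejection also gives error at most $\theta$. So $i\notin\mathcal B$. A union bound over sets of $t+1$ bad blocks gives the first term of (9).

*Case 2: $i\notin G$.* Rejection gives error at most $\theta/20$. Acceptance with $|u_{b_0}|\le\theta/3$ puts a majority of the $u_b$, and hence their median, in $[-\theta/2,\theta/2]$. Thus $i\in\mathcal B$ requires an accepting set $\mathcal R$ with $|u_{b_0}|>\theta/3$.

Fix $\mathcal R$. For every $b\in\mathcal R$ we then have $|u_b|>\theta/4$, and therefore $|w_b|>\theta/5$. By (3), these events together have probability at most $(CK/B)^{R-t}$.

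Now condition on all the $w_b$ and on $g_{b_0}$. For each other $b\in\mathcal R$, the number $w_b/g_b$ must lie within $\kappa|u_{b_0}|$ of $u_{b_0}-x_i$. Since $|u_{b_0}-x_i|\ge0.85|u_{b_0}|$, this confines $|g_b|$ to a subinterval of $[1,2]$ of length at most $4\kappa/0.85\le5\kappa$.

These weights are independent. Summing over $\mathcal R$ and $i$ gives the second term of (9). ∎

### E. Proof of Theorem 2.5 (Achievability)

Fix $0<\delta<1/100$. Apply Lemma 3.3 with $\beta=\varepsilon/40$ and
$$F=\exp\Big(\Big(\frac23+10\delta\Big)\frac\Lambda s\Big),\qquad B=\lceil FK\rceil,\qquad\kappa=F^{-1/2+\delta},$$
$$R=\lfloor(1-\delta)s\rfloor,\qquad t=\lfloor\delta R\rfloor.$$
Here $F\to\infty$ and $C^R=e^{o(\Lambda)}$. All inequalities below hold sufficiently far along the sequence.

Since $R\log F\ge0.6\Lambda$, the first term of (9) is at most
$$CK2^RF^{-\delta^2R}\le Ke^{-\delta^2\Lambda/2}.$$
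Since $R-t-1\ge(1-3\delta)s$, the second is at most
$$n\,e^{o(\Lambda)}\exp\Big(-\big(\tfrac32-\delta\big)(1-3\delta)\big(\tfrac23+10\delta\big)\Lambda\Big)\le ke^{-9\delta\Lambda}.$$

Put $\gamma=\delta^2/4$ and $k_2=\lfloor ke^{-\gamma\Lambda}\rfloor$. By Markov's inequality, $|\mathcal B|\le k_2$ with probability at least $0.99$. On that event, (10) gives
$$V_{k_2}(x-z)\le(1+12\beta)V.$$

If $k_2=0$, output $z$. Otherwise, apply an independent scheme from Theorem 2.1 to $x-z$, with sparsity $k_2$ and $\Phi=e^{\gamma\Lambda}$, and add its output to $z$. Because $\log(n/k_2)\le2\Lambda$, this adds $O(k\Lambda)$ rows and $O(1/\gamma)\le\delta s$ entries per column.

With probability at least $0.99\cdot0.85>2/3$, the final squared error is at most
$$(1+e^{-\gamma\Lambda})(1+12\beta)V\le(1+\varepsilon)V.$$
The column sparsity is at most $s$, and the number of rows is at most $sB+Ck\Lambda$. Hence
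$$\log\frac{m^*(s)}{ks}\le\Big(\frac23+10\delta+o(1)\Big)\frac\Lambda s.$$
Let $\delta\to0$. ∎

## IV. Proofs of Converses

### A. Reduction to a Gaussian Channel

As in [3], we test the scheme on a sparse vector plus Gaussian noise. We treat recovery as decoding over a Gaussian channel with side information, as Akçakaya and Tarokh [12] do for support recovery. Here the side information is the set of rows touched by the sparse part. We charge for it by a change of measure, in the manner of Verdú and Han [13].

Condition on $A$ and on the decoder's randomness. Let the rows of $U$ be an orthonormal basis of the row space of $A$. Then $U=LA$ for some matrix $L$, and $Ax$ and $Ux$ determine each other.

If $x=z+w$ with $w\sim\mathcal N(0,\sigma^2I)$, the decoder effectively observes
$$Y=\mu+Z,\qquad\mu=Uz/\sigma,\qquad Z\sim\mathcal N(0,I).$$

For a set $T$ of rows of $A$, let $\Pi_T$ be the orthogonal projection onto the span of the columns of $L$ indexed by $T$. Although $U$ may be dense, we retain the following fact:
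$$\operatorname{rank}\Pi_T\le|T|,\qquad\text{and}\qquad\Pi_T\mu=\mu\ \text{ whenever }\operatorname{supp}(Az)\subset T.\tag{11}$$

### B. Proof of Theorem 2.2

Let $N=\lfloor n/k\rfloor$, and restrict the scheme to the first $kN$ coordinates. Divide these into $k$ groups of size $N$. Choose an index $J_i$ uniformly in group $i$ and a uniform sign $\xi_i$, all independently. Put
$$z=\sum_i\xi_ie_{J_i},\qquad\sigma^2=\alpha/N,\qquad\alpha=\eta/1200.$$

**Recovery identifies most indices.** We have $V_k(z+w)\le\|w\|^2$, and $\|w\|^2\le100\alpha k$ with probability at least $0.99$. When this bound and (1) both hold,
$$\|\hat x-z\|^2\le(1+\sqrt2)^2\|w\|^2\le600\alpha k.$$

Let $\hat J_i$ maximize $|\hat x_j|$ within group $i$. Each group with $\hat J_i\ne J_i$ contributes at least $1/2$ to $\|\hat x-z\|^2$. So the event $\mathcal E$ that $\hat J$ and $J$ differ in at most $\eta k$ places satisfies
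$$\mathbb P(\mathcal E)\ge2/3-0.01.\tag{12}$$

**Change of measure.** Condition as in Section IV-A, and put $d=\min(ks,m)$ and $\lambda=m/d$. For each $J$, fix a set $T=T(J)$ of $d$ rows containing the supports of the chosen columns. Let
$$Q_T=\mathcal N(0,I+\lambda\Pi_T),\qquad P_\mu=\mathcal N(\mu,I).$$
By (11), the two laws agree on the orthogonal complement of the range of $\Pi_T$. Therefore
$$\log\frac{dP_\mu}{dQ_T}(Y)\le\frac d2\log(1+\lambda)+\frac{\|\Pi_TY\|^2}{2(1+\lambda)}.\tag{13}$$

Since $\mathbb Ezz^{\mathsf T}=I/N$, we have $\mathbb E\|\mu\|^2\le m/\alpha$. Thus $\mathbb E\|\Pi_TY\|^2\le m/\alpha+d$, and the last term of (13) has mean at most $d/\alpha$. With probability at least $0.99$, the likelihood ratio is therefore at most
$$\Gamma=(1+\lambda)^{d/2}e^{100d/\alpha}.$$

For a given observation, at most $2^kN^{\eta k}$ vectors $J$ lie within Hamming distance $\eta k$ of $\hat J$. Changing measure and summing over all possible $T$ gives
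$$\mathbb P(\mathcal E)\le0.01+\Gamma\binom md2^kN^{-(1-\eta)k}.\tag{14}$$
This holds for every value of $A$ and of the decoder's randomness, so it also holds on average.

By (12), the second term of (14) is at least $0.6$. Taking logarithms and using $\binom md\le(em/d)^d$, we obtain
$$(1-\eta)k\log N\le\frac32\,d\log\frac md+\frac{Cd}\eta+k\log2+1.$$
Finally, $d\le ks$, $d\log(m/d)=ks\log^+(m/ks)$ and $\Lambda\le\log N+\log2$. Dividing by $k$ proves (2). ∎

### C. Proof of Corollary 2.4

The $k$ chosen columns contain at most $\bar sn/N\le2\bar sk$ non-zero entries in expectation. With probability at least $0.99$, they are supported on at most $ks$ rows, where $s=\lceil200\bar s\rceil$.

Repeat the preceding proof on this event. It adds $0.01$ to the right side of (14), whose last term is still at least $0.6$. This gives (2). The final assertion follows as in Corollary 2.3. ∎

## V. Constant Column Sparsity

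When $s$ is fixed, one more effect appears in the exponent. The value of a coordinate is unknown, so only $s-1$ of its $s$ amplitudes help to identify it. Below, $C_s$ and $c_s$ are positive constants depending only on $s$.

**Theorem 5.1 (Achievability).** For every $s\ge2$,
$$m^*(s)\le C_s(k/\varepsilon)^2\,n^{2/(3s-1)}.$$

*Proof:* Apply Lemma 3.3 with $R=s$, $t=0$ and $\beta=\varepsilon/12$. Take $\kappa$ to be a sufficiently large multiple of $K/\sqrt B$, the multiple depending only on $s$. The first term of (9) is then at most $1/10$, and the second is at most
$$C_s\,nK^{2s-1}B^{-(3s-1)/2}.$$
Take $B$ to be a sufficiently large multiple of $K^2n^{2/(3s-1)}$. Then this term is also at most $1/10$, and $\kappa\le1/4$. So $\mathcal B$ is empty with probability at least $4/5$, and (10) gives (1). ∎

**Theorem 5.2 (Converse).** For every $s\ge2$,
$$m^*(s)\ge c_s\,n^{2/(3s-1)}.$$

*Proof:* Every $(k,\varepsilon)$-scheme is a $(1,1)$-scheme. Let $z=\xi e_J$, with $J$ uniform on $\{1,\dots,n\}$ and $\xi\sim\mathcal N(0,1)$ independent of $J$. Take $\sigma^2=\alpha/n$, with $\alpha=10^{-7}$.

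Each of the events $\|w\|^2\le100\alpha$ and $\xi^2>1200\alpha$ has probability at least $0.99$. When both hold and recovery succeeds, $\|\hat x-z\|^2<\xi^2/2$. The index $\hat J$ of the largest $|\hat x_j|$ then equals $J$. Thus $\mathbb P(\hat J=J)\ge2/3-0.02$.

Condition as in Section IV-A, and put $p_j=Ue_j/\sigma$. Given $J=j$, the observation has law
$$P_j=\mathcal N(0,I+p_jp_j^{\mathsf T}).$$
Since $\sum_j\|p_j\|^2\le mn/\alpha$, at most $n/100$ indices have $\|p_j\|^2>100m/\alpha$. Discard these.

Assign each remaining index to a class $(T,q)$. Here $T$ is a set of $\min(s,m)$ rows containing the support of column $j$, and $q\ge1$ is the integer with
$$2^{q-1}\le1+\|p_j\|^2<2^q.$$
By (11), the covariance of $Q_{T,q}=\mathcal N(0,I+(2^q-1)\Pi_T)$ dominates that of $P_j$. Comparing determinants gives, pointwise,
$$\frac{dP_j}{dQ_{T,q}}\le\frac{2^{qs/2}}{2^{(q-1)/2}}=\sqrt2\cdot2^{q(s-1)/2}.$$

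The events $\{\hat J=j\}$ are disjoint. So the sum of $P_j(\hat J=j)$ over one class is at most this same bound. There are at most $m^s$ choices of $T$, and $2^q\le Cm$. Summing the geometric series in $q$ yields
$$\mathbb P(\hat J=J)\le0.01+C_s\,m^{s+(s-1)/2}/n.$$
Averaging over the conditioning gives $m^{(3s-1)/2}\ge c_sn$. ∎

Together, these theorems give $m^*(s)=n^{2/(3s-1)+o(1)}$ for fixed $s\ge2$ and $k/\varepsilon=n^{o(1)}$. For constant $k$ and $\varepsilon$ they match up to constants: two entries per column require $\Theta(n^{2/5})$ measurements, and three require $\Theta(n^{1/4})$. We have not determined the exact exponent for fixed $s$ when $k$ grows as a power of $n$.
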